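\documentclass[a4paper,UKenglish,cleveref,autoref]{lipics-v2021}
\pdfoutput=1

\hideLIPIcs
\nolinenumbers
\hypersetup{hidelinks}
\newcommand{\Nbb}{\ensuremath{\mathbb{N}}}
\newcommand{\Zbb}{\ensuremath{\mathbb{Z}}}
\newcommand{\Rbb}{\ensuremath{\mathbb{R}}}
\newcommand{\Pbb}{\ensuremath{\mathbb{P}}}
\newcommand{\Ebb}{\ensuremath{\mathbb{E}}}
\newcommand{\Acal}{\ensuremath{\mathcal{A}}}
\newcommand{\intn}[2]{\ensuremath{\{#1,\dots,#2\}}}

\title{On a Closed Formula for an Aperiodic Optimal Strategy in Solvency Games}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{A Closed Formula for an Aperiodic Optimal Strategy}

\authorrunning{Claude}
\Copyright{Claude}

\begin{document}

\maketitle
\begin{abstract}
In a solvency game, an investor repeatedly picks one of finitely many
gambles with integer gains, and tries to keep a positive fortune forever.

Guilmant, Luca, Mayr, Ouaknine, and Worrell~\cite{GLMOW2026} refuted a
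conjecture of Ku\v{c}era by exhibiting a game, with two actions and
gains in $\intn{-3}1$, whose optimal strategy is unique and not
ultimately periodic.

We give a simpler, self-contained proof of their theorem for the same
game. We rewrite the Bellman equation as a second-order recurrence and
solve that recurrence explicitly. It turns out that the optimal
action at fortune $n$ depends only on whether the fractional part of
$n\rho$ is less than $2-5\rho$, for an explicit constant $\rho$.
Uniqueness and aperiodicity both follow at once from the irrationality
of $\rho$.
\end{abstract}

\section{Introduction}\label{sec:intro}

\subparagraph{Background.}
Solvency games were introduced by Berger, Kapur, Schulman, and
Vazirani~\cite{BKSV2008} to model an investor who cares only about
avoiding ruin. They showed that the investor can play optimally by
looking at the current fortune alone, but may have to keep switching
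between actions however large that fortune is.
Ku\v{c}era~\cite[Section~3.6]{Kucera2012} conjectured that the switching
can always be made ultimately periodic.

The main theorem of Guilmant et al.~\cite{GLMOW2026} gives a
counterexample. Its proof has two stages. The first passes through
finite-target problems and a greedy construction of optimal strategies,
and arrives at a piecewise-linear recurrence whose signs select the
actions. The second studies the recurrence as a map of the plane. It
follows orbits through excursions of three or seven steps from the
negative quadrant, and recognises the two return maps as signed powers
of a matrix that preserves an ellipse. Two arguments about the powers
of this matrix then exclude ties and periodicity, respectively.

\subparagraph{Our contributions.}
We simplify both stages. In \Cref{sec:recurrence} we observe that the
recurrence is the Bellman equation itself, after a linear substitution.
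Its initial values involve one unknown, the optimal survival probability
from fortune $1$. This is a positive scale factor and has no effect on
signs, so neither finite targets nor the greedy construction is needed.

Our main step, in \Cref{sec:solution}, replaces the analysis of orbits
by a formula. We write down a periodic function $g$, made of cosine
arcs, whose values along an arithmetic progression solve the recurrence.
The verification concerns a single step of the recurrence and uses only
the addition formulae for sine and cosine. There are no excursions,
return maps, matrices, or invariant quadratic forms. The proof also
gives more than the original statement, namely a closed formula for the
optimal action at every fortune.

\subparagraph{Related work.}
The game, the factorisation behind~\eqref{eq:factor}, and the
recurrence~\eqref{eq:recurrence} (up to normalisation) are all
from~\cite[Section~3]{GLMOW2026}. The existence of such a game was already
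stated in a 2025 manuscript by the same authors with
Etessami~\cite{EGLMOW2025}. Closest to our formula
is~\cite[Appendix~D]{GLMOW2026}. There, for algorithmic purposes, the
return map is identified with a rotation. This describes the strategy as a
concatenation of blocks of lengths $3$ and $7$, in which a given
fortune is located by binary search. That description relies on the
return-map analysis. Our rotation advances once per unit of fortune,
and we verify it directly. Both proofs use the classical fact that
$\arcsin(1/4)/\pi$ is irrational~\cite[Corollary~3.12]{Niven1956}.

Recurrences of the form $x_{n+1}=\mu|x_n|+\nu x_n-x_{n-1}$, which
include ours, were studied by Beardon, Bullett, and
Rippon~\cite{BBR1995} and by Lagarias and Rains~\cite{LR2005a,LR2005b}.
These authors computed rotation numbers for several special families;
see~\cite[Example~3.2]{LR2005a} and~\cite[Example~4.1]{LR2005b}.
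Lagarias and Rains also showed that the associated plane map has
invariant curves made of conic arcs, provided that its rotation number
is irrational and that $(0,1)$ and $(0,-1)$ share an
orbit~\cite[Theorem~2.2]{LR2005b}. Our function $g$ parametrises a
curve of this kind. Its form was suggested by their work and by the
rotation in~\cite{GLMOW2026}, but our proof invokes none of these
results.

\subparagraph{Statement on AI use.}
This paper, including its proofs, was written by an AI model,
Anthropic's Claude. No step relies on running code.

\section{Solvency games and the Bellman equation}\label{sec:defs}

The material in this section is standard, and we include it for
completeness.

A \textbf{solvency game} consists of a finite nonempty set $\Acal$ of
actions, each action $X$ being a finitely supported distribution
$\Pbb_X$ on $\Zbb$. Playing $X$ at a fortune $n\ge1$ leads to fortune
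$n+k$ with probability $\Pbb_X(k)$. A fortune $n\le0$ means
\textbf{ruin}, and never changes again. We write $Z_t$ for the fortune
after $t$ rounds.

Let $p^\sigma(n)$ be the probability of ruin from fortune $n$ under a
strategy $\sigma$, which may be randomised and history-dependent. Put
$p(n):=\inf_\sigma p^\sigma(n)$, so that $p(n)=1$ for $n\le0$.
We call $\sigma$ \textbf{optimal} if $p^\sigma=p$.
For $h:\Zbb\to\Rbb$, define $T_Xh(n):=\sum_k\Pbb_X(k)h(n+k)$.
Then $p$ satisfies the \textbf{Bellman equation}
\begin{equation}\label{eq:bellman}
p(n)=\min_{X\in\Acal}T_Xp(n)\qquad(n\ge1).
\end{equation}
Indeed, given that the first action is $X$, the probability of ruin is
at least $T_Xp(n)$, and nearly optimal continuations come arbitrarily
close to this bound.

As in~\cite{GLMOW2026}, we now reserve the word \emph{strategy} for
functions $\sigma:\Nbb_{>0}\to\Acal$, while still measuring optimality
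against all ways of playing. Such a function is \textbf{ultimately
periodic} if, for some $d\ge1$, we have $\sigma(n+d)=\sigma(n)$ for all
large $n$.

\begin{lemma}[{cf.~\cite[Proposition~7]{BKSV2008}}]\label{lem:standard}
Let $\sigma$ be a strategy.
\begin{enumerate}
\item Suppose $h:\Zbb\to[0,\infty)$ satisfies $h(n)\ge1$ for $n\le0$
and $h(n)=T_{\sigma(n)}h(n)$ for $n\ge1$. Then $p^\sigma\le h$.
\item The strategy $\sigma$ is optimal if and only if $\sigma(n)$
attains the minimum in~\eqref{eq:bellman} for every $n\ge1$.
\end{enumerate}
\end{lemma}
\begin{proof}
For Part~(1), follow $\sigma$ from fortune $n$. The expectation of
$h(Z_t)$ does not depend on $t$, so
$h(n)=\Ebb\,h(Z_t)\ge\Pr(Z_t\le0)$. Now let $t\to\infty$.

For Part~(2), sufficiency is Part~(1) with $h=p$. For necessity,
substitute $p^\sigma=p$ into the first-round identity
$p^\sigma(n)=T_{\sigma(n)}p^\sigma(n)$.
\end{proof}

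\section{An aperiodic optimal strategy in closed form}\label{sec:aperiodic}

The game of Guilmant et al.\ is
\begin{equation}\label{eq:game}
\begin{array}{c|cccc}
 & \Pbb(-3) & \Pbb(-2) & \Pbb(-1) & \Pbb(+1)\\ \hline
 A & 1/176 & 5/176 & 42/176 & 128/176\\
 B & 1/184 & 1/184 & 54/184 & 128/184
\end{array}
\end{equation}
Write $\{x\}$ for the fractional part of $x$, and put
\[
\alpha:=\arcsin\frac14,\qquad
\omega:=\frac\pi2+3\alpha,\qquad
L:=3\omega+2\alpha,\qquad
\rho:=\frac{\omega}{L}\approx0.3108485.
\]

\begin{theorem}[Main result]\label{thm:main}
Exactly one strategy is optimal in the game~\eqref{eq:game}, namely
\begin{equation}\label{eq:formula}
\sigma(n)=\begin{cases}
A,&\{n\rho\}<2-5\rho,\\
B,&\text{otherwise}.
\end{cases}
\end{equation}
It is not ultimately periodic.
\end{theorem}

We first turn the Bellman equation into a recurrence, then solve the
recurrence, and finally read off the signs of the solution.

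\subsection{The Bellman equation as a recurrence}\label{sec:recurrence}

For $h:\Zbb\to\Rbb$, put $Dh(n):=2h(n)-3h(n-1)+h(n-2)$.
Comparing the coefficients of $h(n+1),\ldots,h(n-3)$ shows that
\begin{equation}\label{eq:factor}
\begin{aligned}
176\,\bigl(T_Ah(n)-h(n)\bigr)&=64\,Dh(n+1)+8\,Dh(n)+Dh(n-1),\\
184\,\bigl(T_Bh(n)-h(n)\bigr)&=64\,Dh(n+1)+4\,Dh(n)+Dh(n-1).
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:recurrence}
The sequence $v_n:=8^nDp(n)$ satisfies $v_0=0$, $v_1<0$, and
\begin{equation}\label{eq:recurrence}
v_{n-1}+v_n+v_{n+1}=\tfrac12\max\{v_n,0\}\qquad(n\ge1).
\end{equation}
The only minimiser in~\eqref{eq:bellman} is $A$ if $v_n<0$, and $B$ if
$v_n>0$.
\end{lemma}
\begin{proof}
The function $h(n)=2^{-n}$ has $Dh=0$, so~\eqref{eq:factor} and
\Cref{lem:standard}(1) give $p(1)\le1/2$. Since $p(n)=1$ for $n\le0$,
we obtain $v_0=0$ and $v_1=16(p(1)-1)<0$.

Next take $h=p$ in~\eqref{eq:factor} and multiply by $8^{n-1}$. The
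right-hand sides for $A$ and $B$ become, respectively,
\[
v_{n+1}+v_n+v_{n-1}\qquad\text{and}\qquad v_{n+1}+\tfrac12v_n+v_{n-1}.
\]
By~\eqref{eq:bellman}, each is nonnegative, and is zero exactly when
its action is a minimiser. The smaller of the two is therefore zero,
which is~\eqref{eq:recurrence}. Their difference is $v_n/2$, which
gives the last assertion.
\end{proof}

\subsection{An explicit solution}\label{sec:solution}

We look for a solution obtained by sampling a periodic function at
steps of length $\omega$.

\begin{lemma}\label{lem:solution}
There is an $L$-periodic function $g:\Rbb\to\Rbb$ with the following
properties.
\begin{enumerate}
\item It vanishes at $\pm(\omega-\alpha)$, is positive between these
two points, and is negative on the rest of the period, that is, on
$(\omega-\alpha,\,L-\omega+\alpha)$.
\item For every $s\in\Rbb$,
\begin{equation}\label{eq:functional}
g(s-\omega)+g(s)+g(s+\omega)=\tfrac12\max\{g(s),0\}.
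\end{equation}
\end{enumerate}
\end{lemma}

The construction follows the two branches of~\eqref{eq:recurrence}.
The branch for $B$ is solved by cosines whose phase advances by
$\pi/2+\alpha=\omega-2\alpha$ at each step, so we use cosine arcs
displaced from one another by $2\alpha$. The branch for $A$ asks that
three consecutive values sum to zero, and we use this rule to fill in
the rest of the period.

\begin{proof}
Since $0<\alpha<\pi/6$, we have $2\alpha<\omega<\pi$.
On the interval $[-\omega-\alpha,\,2\omega+\alpha]$, which has length
$L$, define
\begin{equation}\label{eq:g}
g(s):=\begin{cases}
\cos s,&|s|\le\alpha,\\
\cos(|s|-2\alpha),&\alpha\le|s|\le\omega+\alpha,\\
-\cos(s-\omega-2\alpha)-\cos(s-2\omega),
   &\omega+\alpha\le s\le2\omega+\alpha.
\end{cases}
\end{equation}
The third expression equals $-2\cos(\omega/2-\alpha)\cos(s-L/2)$, and
it is used for $|s-L/2|\le\omega/2$. It is therefore negative, and
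symmetric about $L/2$.

The first two expressions agree at $|s|=\alpha$. At $|s|=\omega+\alpha$
the second equals
$\cos(\omega-\alpha)=-\sin2\alpha=-\frac12\cos\alpha$.
At both ends of its interval the third equals
$-\cos\alpha-\cos(\omega-\alpha)$, which is the same number.
Thus $g$ extends to a well-defined, even, $L$-periodic function.
In the second line of~\eqref{eq:g}, the argument of the cosine runs
from $-\alpha$ to $\pi/2+2\alpha$, passing $\pi/2$ at
$|s|=\omega-\alpha$. This proves Part~(1).

For Part~(2), denote the left-hand side of~\eqref{eq:functional} by
$S$. Both sides are even and $L$-periodic in $s$, so it suffices to
treat the following three intervals, which cover $[0,L/2]$.

If $0\le s\le\alpha$, then $g(s)>0$, and both $s-\omega$ and $s+\omega$
fall under the second line of~\eqref{eq:g}. Hence
\[
S=\cos s+\cos\bigl(\tfrac\pi2+\alpha-s\bigr)
        +\cos\bigl(\tfrac\pi2+\alpha+s\bigr)
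 =(1-2\sin\alpha)\cos s=\tfrac12g(s).
\]

If $\alpha\le s\le\omega+\alpha$, the third line gives
$g(s+\omega)=-g(s)-\cos(s-\omega)$, and so
$S=g(s-\omega)-\cos(s-\omega)$.
For $s\ge\omega-\alpha$ we have $g(s)\le0$, and the first line gives
$S=0$. For $s<\omega-\alpha$ we have $g(s)>0$, and the second line gives
\begin{align*}
S&=\cos(\omega-s-2\alpha)-\cos(\omega-s)
  =\sin(s-\alpha)-\sin(s-3\alpha)\\
 &=2\sin\alpha\cos(s-2\alpha)=\tfrac12g(s).
\end{align*}

If $\omega+\alpha\le s\le2\omega+\alpha$, then $g(s)<0$. The second
line gives $g(s-\omega)=\cos(s-\omega-2\alpha)$ and
$g(s+\omega)=g(s+\omega-L)=\cos(s-2\omega)$. So $S=0$ by the definition
of $g(s)$.
\end{proof}

\subsection{Uniqueness and aperiodicity}\label{sec:conclusion}

\begin{proof}[Proof of~\Cref{thm:main}]
The number $\rho$ is irrational. Otherwise $\alpha/\omega=(1/\rho-3)/2$
would be rational, and so would $\pi/\alpha=2\omega/\alpha-6$. Then
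$\zeta:=e^{i(\pi/2-\alpha)}$ would be a root of unity, whereas
$\zeta+\zeta^{-1}=2\sin\alpha=1/2$ is not an algebraic integer.

Put
\[
w_n:=g(\omega-\alpha+n\omega)=g\bigl(\omega-\alpha+L\{n\rho\}\bigr).
\]
By \Cref{lem:solution}(1), the interval on which $g$ is negative starts
at $\omega-\alpha$ and has length $\omega+4\alpha=(2-5\rho)L$.
Consequently $w_0=0$, $w_1<0$, and in general
\begin{equation}\label{eq:signs}
w_n<0\ \text{ if }\ 0<\{n\rho\}<2-5\rho,\qquad
w_n>0\ \text{ if }\ 2-5\rho<\{n\rho\}<1.
\end{equation}
One of these two cases holds for every $n\ge1$, because neither $n\rho$
nor $(n+5)\rho$ is an integer.

By \Cref{lem:solution}(2), the sequence $w_n$
satisfies~\eqref{eq:recurrence}, and hence so do its positive multiples.
A solution is determined by its first two terms, so $v_n=(v_1/w_1)w_n$
for all $n\ge0$, where $v_1/w_1>0$. By \Cref{lem:recurrence}
and~\eqref{eq:signs}, the Bellman equation has exactly one minimiser
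at each fortune $n\ge1$, and it is the action in~\eqref{eq:formula}.
By \Cref{lem:standard}(2), this strategy is optimal and no other is.

Finally, fix $d\ge1$. Since $d\rho$ is irrational, the points
$\{jd\rho\}$, $j\ge1$, are dense in $[0,1]$. They therefore visit both
intervals in~\eqref{eq:signs} infinitely often. Thus
$\sigma(d),\sigma(2d),\sigma(3d),\ldots$ is not eventually constant, and
$d$ is not an eventual period of $\sigma$.
\end{proof}

We end with two remarks. First, uniqueness persists if randomisation
and memory are allowed. Under any way of playing, the probability of
ruin is at least $\Ebb\,p(Z_t)$ for every $t$. By~\eqref{eq:bellman},
this expectation never decreases, and it strictly increases in any round
where a nonminimising action has positive probability. Optimal play must
therefore follow~\eqref{eq:formula} almost surely.

Second, the formula explains the near-period $341$ reported
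in~\cite{GLMOW2026}: the number $341\rho\approx105.99934$ is very close
to an integer. It also accounts for the reported failure of
$\sigma(n+341)=\sigma(n)$ at $n=1433$, since
$\{1433\rho\}\approx0.44590$ and $\{1774\rho\}\approx0.44524$ lie on
opposite sides of $2-5\rho\approx0.44576$.

\end{document}
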